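\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hdg}{\mathrm{H}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\title[Classifying stacks of spinor groups]{On the de Rham and prismatic cohomology of classifying stacks of spinor groups in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

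\begin{document}

\begin{abstract}
We determine the Hodge, de Rham and mod $2$ prismatic cohomology rings of the classifying stack $B\Spin(n)$ at the prime $2$ for every $n$. It follows that the de Rham cohomology is larger than the singular cohomology precisely when $n\geq 11$ and $n\equiv 3,4,5 \pmod 8$, and that it contains nonzero nilpotent elements for all $n\geq 14$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq 7$ is an integer and $\Spin(n)$ is the split spinor group over $\Z$. For smaller $n$, the prime $2$ is not a torsion prime of this group. The mod $2$ cohomology of the topological classifying space has been known since Quillen's paper \cite{Q}. Let $h$ be the Hurwitz--Radon number,
\[
\begin{array}{c|cccccccc}
n&8\ell+1&8\ell+2&8\ell+3&8\ell+4&8\ell+5&8\ell+6&8\ell+7&8\ell+8\\ \hline
h&4\ell&4\ell+1&4\ell+2&4\ell+2&4\ell+3&4\ell+3&4\ell+3&4\ell+3
\end{array}
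\]
and define elements of $H^*(BSO(n)(\C);\F_2)=\F_2[w_2,\dots,w_n]$ by $\theta_0=w_2$ and $\theta_{k+1}=\Sq^{2^k}\theta_k$.

\begin{theorem}[Quillen]\label{quillen}
The sequence $\theta_0,\dots,\theta_{h-1}$ is regular, and $H^*(B\Spin(n)(\C);\F_2)$ is a polynomial ring over $\F_2[w_2,\dots,w_n]/(\theta_0,\dots,\theta_{h-1})$ on one generator of degree $2^h$. This ring is detected on elementary abelian $2$-subgroups, so it has no nonzero nilpotent elements.
\end{theorem}

The classifying stack $BG$ of a reductive group in characteristic $p$ also has Hodge and de Rham cohomology rings $H^*_\Hdg(BG)$ and $H^*_\dR(BG)$. Totaro \cite{To} identified the first with the rational cohomology of $G$ with coefficients in the polynomial functions on its Lie algebra:
\begin{equation}\label{bott}
H^{i+j}(BG,\Omega^j)\cong H^i(G,S^j(\g^*)).
\end{equation}
He showed that both rings agree with singular cohomology at non-torsion primes, and he raised the question of how they are related to it at torsion primes. Among the simply connected classical groups, the only case at issue is $\Spin(n)$ at the prime $2$. Totaro computed the invariants of $\Spin(n)$ on its Lie algebra, and found that $H^{32}_\dR(B\Spin(11))$ is larger than its topological counterpart. Primozic \cite{Pr} computed the Hodge and de Rham rings for $n\leq 11$. Chua \cite{Ch} gave an algorithm for the mod $2$ prismatic cohomology of $B\Spin(n)$ and carried it out for $n\leq 13$. He also made a conjecture for general $n$ which would yield an exact formula for the excess of de Rham over singular cohomology. For arbitrary reductive groups, Kubrak and Prikhodko \cite{KP} proved that this excess is never negative, and Petrov \cite{Pe} proved that the Hodge spectral sequence degenerates. In this paper we compute all three rings for all $n$.

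Put $r=\lfloor n/2\rfloor$ and
\[
h'=\begin{cases} r&\text{if $4\nmid n$,}\\ r-1&\text{if $4\mid n$.}\end{cases}
\]
Let $R=\F_2[u_2,\dots,u_n]$ with $\deg u_i=i$. We set $u_0=1$, $u_1=0$ and $u_i=0$ for $i>n$. Define $q_m$ and $v_k$ in $R$ by
\[
\sum_{m\geq 1}q_mX^m=\frac{\sum_a u_{2a+1}X^a}{\sum_a u_{2a}X^a},\qquad v_0=u_2,\qquad v_k=q_{2^{k-1}}\quad(k\geq 1).
\]
Thus $\deg v_k=2^k+1$, $v_1=u_3$ and $v_2=u_5+u_2u_3$. Our main result is the following.

\begin{theorem}\label{main}
Over $\F_2$ there are isomorphisms of graded algebras
\[
H^*_\dR(B\Spin(n))\cong H^*_\Hdg(B\Spin(n))\cong R/J\otimes\F_2[z],
\]
where $J=(v_0,\dots,v_{h'-1})$ and $\deg z=2^{h'}$. Under \eqref{bott}, the classes $u_{2a}$, $u_{2a+1}$, $z$ have bidegrees $(i,j)=(0,a)$, $(1,a)$, $(0,2^{h'-1})$. The sequence $v_0,\dots,v_{h'-1}$ is regular, so that $R/J$ has Poincar\'e series
\[
Q(X)=\prod_{k=0}^{h'-1}(1-X^{2^k+1})\Big/\prod_{k=2}^n(1-X^k).
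\]
\end{theorem}

The relations $v_k$ should not be confused with Quillen's $\theta_k$. For $k\geq1$, $v_k$ is only the part of $\theta_k$ which is linear in the generators of odd degree. The number of relations may differ as well.

\begin{proposition}\label{hh}
If $n\equiv 3,4,5\pmod 8$, then $h'=h-1$. Otherwise $h'=h$.
\end{proposition}

We write $N=2^{h'}$. The next theorem answers Totaro's question for the spinor groups.

\begin{theorem}\label{compare}\leavevmode
\begin{enumerate}
\item If $h'=h$, then $H^*_\dR(B\Spin(n))$ and $H^*(B\Spin(n)(\C);\F_2)$ have the same Poincar\'e series. If $h'=h-1$, the first series exceeds the second by
\[
X^N(1+X)\,Q(X)/(1-X^{2N}).
\]
\item For $n\geq 14$, the ring $H^*_\dR(B\Spin(n))$ contains nonzero nilpotent elements.
\item The two graded rings are isomorphic if and only if $n\leq 10$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} also determines the cohomology groups over the integers.

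\begin{theorem}\label{integral}
For $G=\Spin(n)$ over $\Z$ and $i>0$, the group $H^i(G,S^j(\g^*))$ is killed by $2$. So is the torsion subgroup of $H^*_\dR(BG/\Z)$.
\end{theorem}

The topological analogue of the last statement is due to Kono \cite{Ko}.

Prismatic cohomology interpolates between Theorems~\ref{quillen} and~\ref{main}. Let $\cH^*(G)$ be the mod $2$ prismatic cohomology of $BG$ relative to the Breuil--Kisin prism $(\Z_2[[\tau]],(\tau-2))$. It is an algebra over $D=\F_2[[\tau]]$. Put
\[
U_i=\tau^{\lfloor i/2\rfloor}w_i,\qquad \Theta_0=\tau\theta_0,\qquad \Theta_k=\tau^{2^{k-1}}\theta_k\quad(k\geq 1).
\]
By Lemma~\ref{theta} below, each $\Theta_k$ is a polynomial in $\tau$ and the $U_i$.

\begin{theorem}\label{prism}
There is an isomorphism of graded $D$-algebras
\[
\cH^*(\Spin(n))\cong D[U_2,\dots,U_n]/(\Theta_0,\dots,\Theta_{h-1})\otimes\F_2[Z],\qquad \deg Z=2^h.
\]
This ring has $\tau$-torsion if and only if $h'=h-1$, and then the kernel of $\tau$ has Poincar\'e series $X^{N+1}Q(X)/(1-X^{2N})$.
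\end{theorem}

Our method comes from Kameko and Mimura \cite{KM}, who computed the cotorsion product of $H^*(\Spin(n);\F_2)$. They make the powers $\zeta^{2^k}$ of one class transgress to a regular sequence, by means of Steenrod squares for which $\Sq^0$ is not the identity, and then compare Poincar\'e series with Quillen's. Here the same is done with a linear form on the Lie algebra in place of $\zeta$. Two further debts should be mentioned. The dimension count in Section~\ref{sec:reg} is modelled on Quillen's use of $\F_2$-rational subspaces. The ring in Theorem~\ref{prism} has the same form as the motivic cohomology of the Nisnevich classifying space of $\Spin(n)$ in characteristic not $2$, found by Tanania \cite{Ta}. He also studies the regularity of the motivic relations modulo $\tau$, and we claim no novelty for Proposition~\ref{regular}. Our proofs use neither \cite{Ta} nor \cite{Ch}, and we have not matched our presentation term by term against the one conjectured in \cite{Ch}.

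Section~\ref{sec:poly} contains elementary facts on $h'$ and the $v_k$. Section~\ref{sec:reg} finds the point at which the sequence $v_0,v_1,\dots$ stops being regular. Section~\ref{sec:sq} gives the change-of-rings argument. Theorem~\ref{main} is proved in Section~\ref{sec:hodge}, Theorems~\ref{compare} and~\ref{integral} in Section~\ref{sec:nil}, and Theorem~\ref{prism} in Section~\ref{sec:prism}.

\section{The integer $h'$ and the polynomials $v_k$}\label{sec:poly}

Let $\delta=1$ if $4\mid n$ and $\delta=0$ otherwise. We put
\[
d=h'-1=r-1-\delta,\qquad r'=\lfloor (n-1)/2\rfloor .
\]
The ring $R$ has $r$ generators of even degree and $r'$ of odd degree. We write $R_n$ for $R$ when $n$ varies.

\begin{proof}[Proof of Proposition~\ref{hh}]
For $n=8\ell+1,\dots,8\ell+8$, the values of $h'-4\ell$ are $0,1,1,1,2,3,3,3$, and those of $h-4\ell$ are $0,1,2,2,3,3,3,3$.
\end{proof}

Let $S=\F_2[s_1,\dots,s_r,t_1,\dots,t_r]$, and let $e_a$ be the $a$-th elementary symmetric function. Define $\rho\colon R_{2r+1}\to S$ by
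\[
\rho(u_{2a})=e_a(t),\qquad \rho(u_{2a+1})=\sum_i s_it_i\,\frac{\partial e_a(t)}{\partial t_i}.
\]
Since $\rho(u_{2r+1})=t_1\cdots t_r\sum_i s_i$, there is an induced map $\rho\colon R_{2r}\to S/(\sum_i s_i)$. Let $\cU\subset\Spec S$ be the open set on which the $t_i$ are distinct and nonzero. The next lemma holds for every $r\geq1$.

\begin{lemma}\label{rho}
We have $\rho(q_m)=\sum_i s_it_i^m$. Both maps $\rho$ are \'etale at the points of $\cU$, and both are injective.
\end{lemma}

\begin{proof}
The image of $\sum q_mX^m$ is the logarithmic derivative of $\prod_i(1+t_iX)$ along $\sum_i s_it_i\,\partial/\partial t_i$. This equals $\sum_i s_it_iX/(1+t_iX)$, which gives the formula. The Jacobian matrix of the first map is block triangular with determinant $t_1\cdots t_r\prod_{i<j}(t_i+t_j)^2$. On $\cU$, the second map is a base change of the first. So both morphisms are \'etale on a nonempty open set, and hence dominant.
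\end{proof}

\begin{lemma}\label{theta}
For $k\geq1$, $\theta_k$ is the power sum of degree $2^k+1$ in the Stiefel--Whitney roots. For every $k\geq 0$, $\Theta_k$ lies in $\F_2[\tau,U_2,\dots,U_n]$ and is congruent to $v_k(U_2,\dots,U_n)$ modulo $\tau$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Let $\xi_i$ be the roots and $p_m=\sum\xi_i^m$, so that $p_1=w_1=0$. By induction on $k\geq1$, we have $\theta_k=\sum_{i\neq j}\xi_i\xi_j^{2^k}=p_{2^k+1}$. Write $\sum w_iX^i=W_0+W_1$ as the sum of its even and odd parts. Newton's identity reads
\[
\sum_{m\geq1}p_mX^m=W_1/(W_0+W_1).
\]
The terms with exactly one factor of odd degree add up to $W_1/W_0=\sum q_m(w)X^{2m+1}$. Finally, $\tau^m$ times a monomial in the $w_i$ of degree $2m+1$ with $j$ odd factors is $\tau^{(j-1)/2}$ times the same monomial in the $U_i$.
\end{proof}

\section{Additive polynomials and regular sequences}\label{sec:reg}

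In this section we work modulo $v_0=u_2$. Put
\[
f(x)=\sum_{a=0}^r u_{2a}x^{r-a},\qquad g(x)=\sum_{a=1}^{r}u_{2a+1}x^{r-a}.
\]
So $f$ is the general monic polynomial of degree $r$ whose roots have sum zero. The polynomial $g$ is the general polynomial of degree less than $r$, subject to $g(0)=0$ if $n$ is even. Let $\res$ denote the coefficient of $x^{-1}$ in the expansion of a rational function at infinity. Since $g/f=\sum q_mx^{-m}$, every additive polynomial $L=\sum_j a_jx^{2^j}$ satisfies
\begin{equation}\label{res}
\sum_j a_jv_{j+1}=\res\frac{Lg}{xf}.
\end{equation}

\begin{proposition}\label{regular}
The sequence $v_0,\dots,v_d$ is regular in $R$.
\end{proposition}

\begin{proof}
Let $K$ be an algebraic closure of $\F_2$. The $v_k$ are homogeneous and $\dim R=r+r'$. So it suffices to show that their zero locus over $K$ has dimension at most $r+r'-(d+1)=r'+\delta$.

Fix $f\in K[x]$. Then $v_1,\dots,v_d$ are linear forms on the $r'$-dimensional space of the polynomials $g$. Let $e$ be the dimension of their span. We claim that the roots of $f$ span an $\F_2$-space of dimension at most $e+\delta$. If $e=d$, this holds because the roots have sum zero.

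Suppose that $e<d$. Then $v_1,\dots,v_{e+1}$ are linearly dependent. Hence there is a nonzero additive polynomial $L$ of degree at most $2^e$ such that \eqref{res} vanishes for all $g$. The zeros of $L$ form an $\F_2$-space $V$ of dimension at most $e$. We use the perfect pairing $(a,b)\mapsto\res(ab/f)$ on $K[x]/(f)$.

If $n$ is odd, then $g$ is arbitrary, so $f$ divides $L/x$ and the roots of $f$ lie in $V$. If $n$ is even, then $g/x$ is an arbitrary polynomial of degree at most $r-2$. The orthogonal complement of these polynomials consists of the constants. So $L$ is constant modulo $f$, and the roots of $f$ lie in one coset of $V$. When $r$ is odd, this coset contains the sum of the roots, so it is $V$ itself. The claim follows in all cases.

The $r$-tuples whose entries span an $\F_2$-space of dimension at most $e+\delta$ form a finite union of linear subspaces of $K^r$ of dimension at most $e+\delta$. Hence the locally closed set of all $f$ with a given value of $e$ has dimension at most $e+\delta$. Over this set, the zero locus has fibres of dimension $r'-e$. So its dimension is at most $r'+\delta$.
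\end{proof}

Let $\Lambda=\F_2[t_1,\dots,t_r]/(\sum t_i)$, and let $\alpha_i\in\Lambda$ be the image of $t_i$. Since $r\geq3$, the $\alpha_i$ are distinct and nonzero. Identify $P=\F_2[u_4,u_6,\dots,u_{2r}]$ with a subring of $\Lambda$ by $u_{2a}=e_a(\alpha)$. The domain $\Lambda$ is free of rank $r!$ over the normal ring $P$, and the symmetric group $\Sigma_r$ acts faithfully on it. Therefore $\Lambda^{\Sigma_r}=P$, a fact due to Nakajima \cite{Na}.

Let $V\subset\Lambda$ be the $\F_2$-span of the $\alpha_i$ if $\delta=0$, and that of the $\alpha_i+\alpha_j$ if $\delta=1$. In both cases $V$ is $\Sigma_r$-stable and has dimension $d$. Hence
\begin{equation}\label{dickson}
L_V(x)=\prod_{\lambda\in V}(x+\lambda)=x^{2^d}+\sum_{j<d}a_jx^{2^j}
\end{equation}
has coefficients in $P$, and $a_0\neq0$. The value $c=L_V(\alpha_i)$ does not depend on $i$, so it lies in $P$. It is zero if $\delta=0$.

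\begin{proposition}\label{stop}
The element $v_{d+1}$ lies in $J=(v_0,\dots,v_d)$.
\end{proposition}

\begin{proof}
By \eqref{res}, it suffices to show that $\res(L_Vg/xf)=0$. If $\delta=0$, then $L_V$ vanishes at the distinct roots $0,\alpha_1,\dots,\alpha_r$ of $xf$. So $xf$ divides $L_V$ in $P[x]$, and $L_Vg/xf$ is a polynomial. If $\delta=1$, then $f$ divides $L_V+c$, and $g/x$ is a polynomial of degree at most $r-2$. So $\res(L_Vg/xf)=c\,\res(g/xf)=0$.
\end{proof}

\section{The operation $\Sq^0$ and change of rings}\label{sec:sq}

Let $G$ be an affine group scheme over $\F_2$ acting on a commutative $\F_2$-algebra $B$. The cohomology $H^*(G,B)$ is computed by the cosimplicial commutative ring $\cO(G^\bullet)\otimes B$. Squaring is an endomorphism of this cosimplicial ring. It induces a ring endomorphism $\Sq^0$ of $H^*(G,B)$, which is natural in the pair $(G,B)$. This is the analogue of the operation $\Sq^0[x]=[x^2]$ on the cotorsion products of \cite{KM}.

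\begin{proposition}\label{change}
Suppose that the action of $G$ extends to the polynomial ring $B[y]$, with coaction $y\mapsto y+\gamma$ for a $1$-cocycle $\gamma\in\cO(G)\otimes B$. Put $M=H^*(G,B)$ and $\gamma_j=(\Sq^0)^j[\gamma]\in M$. Assume that $\gamma_0,\dots,\gamma_{d-1}$ is a regular sequence in $M$, and that $\gamma_d\in(\gamma_0,\dots,\gamma_{d-1})$. Then there is an invariant $z\in B[y]$, monic of degree $2^d$ in $y$, such that
\[
H^*(G,B[y])=M/(\gamma_0,\dots,\gamma_{d-1})\otimes\F_2[z].
\]
If $B[y]$ is graded compatibly with the action and with $B$, and $y$ is homogeneous, then $z$ can be taken homogeneous.
\end{proposition}

\begin{proof}
Let $B_j\subset B[y]$ be the $G$-submodule of polynomials of degree less than $2^j$. The coaction sends $y^{2^j}$ to $y^{2^j}+\gamma^{2^j}$. So $B\oplus By^{2^j}$ is an extension of $B$ by $B$ with class $\gamma_j$. Tensoring it over $B$ with $B_j$ gives an exact sequence
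\[
0\to B_j\to B_{j+1}\to B_j\to0,
\]
whose connecting homomorphism is multiplication by $\gamma_j$. By regularity and induction on $j\leq d$, the inclusion $B\subset B_j$ induces an isomorphism $M/(\gamma_0,\dots,\gamma_{j-1})\cong H^*(G,B_j)$.

All the $\gamma_j$ lie in $H^1$. Hence $\gamma_d=\sum_{j<d}b_j\gamma_j$ with $b_j\in B^G$, and $\gamma^{2^d}+\sum b_j\gamma^{2^j}$ is the coboundary of some $b\in B$. In the graded case we take $b$ and the $b_j$ homogeneous. The element
\[
z=y^{2^d}+\sum_{j<d}b_jy^{2^j}+b
\]
is invariant. Division by $z$ shows that $B[y]=\bigoplus_{i\geq0}z^iB_d$ as a $G$-module, and the result follows.
\end{proof}

\section{Hodge and de Rham cohomology}\label{sec:hodge}

For a smooth affine group $G$ over $\F_2$, we identify $H^*_\Hdg(BG)$ with $H^*(G,\cO(\g))$ by \eqref{bott}, which is \cite[Corollary 2.2]{To}. A class in $H^i(G,S^j(\g^*))$ has \emph{cohomological degree} $i$, \emph{weight} $j$ and degree $i+2j$. All our groups are defined over $\Z$, so their Hodge cohomology carries a natural Bockstein derivation $\beta$. It raises $i$ by one and preserves $j$.

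We need two known facts about $SO(n)$ over $\F_2$, valid for $n\geq3$.
\begin{itemize}
\item The ring $H^*_\Hdg(BSO(n))$ is polynomial, with one generator of bidegree $(0,a)$ for $1\leq a\leq r$ and one of bidegree $(1,a)$ for $1\leq a\leq r'$ \cite[Theorem 11.1]{To}.
\item The invariants of $SO(2r+1)$ on its Lie algebra restrict isomorphically onto the symmetric polynomials in the standard coordinates $t_i$ of the Cartan subalgebra \cite[Theorem 1.1]{CR}.
\end{itemize}

Let $\Gamma=O(2)^r=\Gm^r\rtimes(\Z/2)^r$. It maps to $SO(2r+1)$ over $\Z$ through the homomorphism $O(2r)\to SO(2r+1)$, $g\mapsto g\oplus\det g$. Tori have no higher cohomology, so
\[
H^*_\Hdg(B\Gamma)=H^*((\Z/2)^r,\F_2[t_1,\dots,t_r])=S,
\]
where $s_i$ is the standard class in $H^1$ of the $i$-th factor $\Z/2$. Over $\Z$, this factor changes the sign of $t_i$. Hence
\begin{equation}\label{ops}
\beta t_i=s_it_i,\qquad\beta s_i=s_i^2,\qquad\Sq^0t_i=t_i^2,\qquad\Sq^0s_i=s_i.
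\end{equation}
The choice of generators below goes back to \cite[Section 11]{To}. We include the verification.

\begin{proposition}\label{so}
For $n\geq3$ one can identify $H^*_\Hdg(BSO(n))$ with $R_n$ so that restriction from $SO(2r+1)$ to $\Gamma$ is $\rho$, and restriction from $SO(2r+1)$ to $SO(2r)$ is the quotient by $u_{2r+1}$. Moreover,
\[
\beta u_{2a}=u_{2a+1},\qquad \beta u_{2a+1}=0,\qquad \Sq^0q_m=q_{2m},\qquad\beta q_{2m}=q_m^2 .
\]
\end{proposition}

\begin{proof}
For $n=2r+1$, let $u_{2a}$ be the invariant which restricts to $e_a(t)$, and put $u_{2a+1}=\beta u_{2a}$. By \eqref{ops}, these classes restrict to $\Gamma$ according to the formulas defining $\rho$. By Lemma~\ref{rho} they are algebraically independent. Comparing Poincar\'e series, we see that they generate.

For $n=2r$, restrict these classes to $SO(2r)$ and then to $\Gamma\cap SO(2r)$, whose Hodge cohomology is $S/(\sum s_i)$. The same argument shows that $u_2,\dots,u_{2r}$ are polynomial generators and that the second restriction is injective. In particular $u_{2r+1}$ vanishes on $SO(2r)$.

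The last two formulas hold after applying $\rho$, by Lemma~\ref{rho} and \eqref{ops}. So they hold in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $G=SO(n)$ and $\tilde G=\Spin(n)$, with Lie algebras $\g$ and $\tilde\g$. The adjoint action of $\tilde G$ factors through $G=\tilde G/\mu_2$, and $\mu_2$ is diagonalizable. Hence
\[
H^*_\Hdg(B\tilde G)=H^*(G,\cO(\tilde\g)).
\]

The map $\tilde\g\to\g$ has the one-dimensional kernel $\Lie\mu_2$. So its image is a $G$-stable hyperplane $\mathfrak n$. Since $G$ has no nontrivial characters, $\mathfrak n$ is the kernel of an invariant linear form, which must be $u_2$. Put $B=\cO(\mathfrak n)=\cO(\g)/(u_2)$. As $u_2$ is not a zero divisor in $R$, the long exact sequence gives $H^*(G,B)=R/(u_2)$.

Choose a linear form $y$ on $\tilde\g$ which is nonzero on $\Lie\mu_2$. Then $\cO(\tilde\g)=B[y]$. Since $G$ acts trivially on $\Lie\mu_2$, the coaction is $y\mapsto y+\gamma$ with
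\[
[\gamma]\in H^1(G,\mathfrak n^*)=\F_2\cdot u_3 .
\]
If $[\gamma]$ were zero, there would be a nonzero invariant linear form on $\tilde\g$. But an invariant form vanishes on the root spaces and on their brackets. These span $\tilde\g$, because $\tilde G$ is simply connected. Hence $[\gamma]=u_3=v_1$.

By Proposition~\ref{so}, $(\Sq^0)^j[\gamma]=v_{j+1}$. Propositions~\ref{regular} and~\ref{stop} now supply the hypotheses of Proposition~\ref{change}. We obtain $H^*_\Hdg(B\tilde G)=R/J\otimes\F_2[z]$, where $z$ is an invariant of weight $2^d$.

The Hodge spectral sequence of a reductive group degenerates \cite[Theorem 1.4]{Pe}. So the Hodge filtration $F^\bullet$ of $H^m_\dR(B\tilde G)$ has graded pieces $H^{m-2j}(\tilde G,S^j(\tilde\g^*))$. In particular $F^jH^m_\dR=0$ for $2j>m$. Hence a Hodge class of degree $m$ and cohomological degree $0$ or $1$ has a unique lift to $F^{\lfloor m/2\rfloor}H^m_\dR$. Lift the $u_i$ and $z$ in this way. Each $v_k$ has cohomological degree $0$ or $1$, so its value on the lifts is the unique lift of zero. We get a filtered ring homomorphism $R/J\otimes\F_2[z]\to H^*_\dR(B\tilde G)$. It is an isomorphism on associated graded rings, and therefore an isomorphism.
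\end{proof}

The last paragraph applies equally to $SO(n)$. It also applies to $\Gamma$, whose Hodge spectral sequence degenerates because the $s_i$ come from $B(\Z/2)^r$ and the differentials of the $t_i$ land in zero groups. The lifts are unique, hence natural. So the maps between the de Rham cohomology rings of $B\Spin(n)$, $BSO(n)$ and $B\Gamma$ are given by the same formulas as in Hodge cohomology.

\section{Nilpotent elements and torsion}\label{sec:nil}

We begin with a binary code. Write $\mathbf 1=(1,\dots,1)\in\F_2^r$.

\begin{lemma}\label{code}
Let $n\geq14$. There is a subspace $C\subset\F_2^r$ of dimension $r-4$ on which the coordinate functions are distinct, are nonzero and have sum zero. If $4\mid n$, we may assume that $\mathbf 1\in C$.
\end{lemma}

\begin{proof}
We need distinct nonzero vectors $\lambda_1,\dots,\lambda_r$ which span a space $C^*$ of dimension $r-4$ and have sum zero. If $4\mid n$, we also need a linear form equal to $1$ on all of them.

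For $r=7$, take the nonzero vectors of $\F_2^3$. To pass from $r$ to $r+1$, adjoin a basis vector $\eta$ and replace $\lambda_r$ by the two vectors $\lambda_r+\eta$ and $\eta$.

If $4\mid n$, start at $r=8$ with the vectors of $\F_2^4$ whose last coordinate is $1$. To pass from $r$ to $r+2$, adjoin basis vectors $\eta,\eta'$, give the linear form the value $1$ on both, and replace $\lambda_r$ by $\lambda_r+\eta+\eta'$, $\eta$ and $\eta'$.
\end{proof}

\begin{proposition}\label{nonreduced}
For $n\geq14$, the ring $R/J$ is not reduced.
\end{proposition}

\begin{proof}
We work over an algebraic closure $K$ of $\F_2$. Let $Y\subset\cU$ be the subscheme defined by
\[
\sum_it_i,\qquad \sum_is_it_i^{2^j}\quad(0\leq j<d),\qquad\text{and}\quad\sum_is_i\quad\text{if $n$ is even.}
\]
By Lemma~\ref{rho}, $Y$ is \'etale over $\Spec(R/J\otimes K)$. By Proposition~\ref{regular}, it has pure dimension $r'+\delta$. This number is $r-1$ if $n\equiv2\pmod4$, and $r$ otherwise.

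Take $C$ as in Lemma~\ref{code}. Put $C'=C$ if $n$ is odd and $C'=C+\F_2\mathbf 1$ if $n$ is even. Then $C'\neq C$ exactly when $n\equiv2\pmod 4$, since the coordinates of $\mathbf 1$ then have nonzero sum. Consider the nonempty irreducible set
\[
Y_0=\{(s,t)\in\cU\mid t\in C\otimes K,\ s\perp C'\otimes K\}.
\]
The space $C\otimes K$ is stable under coordinatewise squaring, so $Y_0\subset Y$. We have $\dim Y_0=r+\dim C-\dim C'=\dim Y$. Thus $Y_0$ is an irreducible component of $Y$, and its codimension in $\cU$ is $\dim C'+4$.

At a point of $Y_0$, the differentials of the equations of $Y$ lie in the span of
\[
\sum_idt_i,\qquad\sum_is_i\,dt_i,\qquad\sum_ic_i\,ds_i\quad\bigl((c_i)\in C'\otimes K\bigr),
\]
because $d(t_i^{2^j})=0$ for $j\geq1$. This span has dimension at most $\dim C'+2$. So $Y$ is singular at every point of the component $Y_0$, and is therefore not reduced. Hence $R/J\otimes K$ is not reduced. Since $\F_2$ is perfect, neither is $R/J$.
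\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
By Theorem~\ref{main}, the de Rham series is $Q(X)/(1-X^N)$. By Theorem~\ref{quillen}, the singular series is the same if $h=h'$, and it is $Q(X)(1-X^{N+1})/(1-X^{2N})$ if $h=h'+1$. This gives (1). Part (2) is Proposition~\ref{nonreduced}.

For $n\leq10$ the rings are isomorphic by \cite{Pr}. For $n=11,12,13$ their Poincar\'e series differ. For $n\geq14$, the singular cohomology ring is reduced and the de Rham ring is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
We first show that the $\beta$-cohomology of $R/J\otimes\F_2[z]$ is concentrated in cohomological degree $0$. Put $M_k=R/(v_0,\dots,v_{k-1})$. By Proposition~\ref{so}, we have $\beta v_0=v_1$, $\beta v_1=0$ and $\beta v_k=v_{k-1}^2$ for $k\geq2$. So $M_k$ is a complex for $k\geq2$, and $v_k$ is a cycle in it.

The complex $M_2=\F_2[u_4,\dots,u_n]$ is the tensor product of the complexes $\F_2[u_{2a},u_{2a+1}]$, whose cohomology is $\F_2[u_{2a}^2]$, together with $\F_2[u_n]$ if $n$ is even. So its cohomology lies in cohomological degree $0$. For $2\leq k\leq d$, multiplication by $v_k$ gives an exact sequence of complexes
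\[
0\to M_k[-1]\to M_k\to M_{k+1}\to0,
\]
and hence exact sequences $H^i(M_k)\to H^i(M_{k+1})\to H^i(M_k)$. By induction, $H^i(R/J,\beta)=0$ for $i>0$. The class $\beta z$ has weight $2^d$ and cohomological degree $1$, so it lies in $R/J$. Hence the filtration by the degree in $z$ is stable under $\beta$. Its quotients are copies of $R/J$, and our assertion follows.

Over $\Z$, the groups $H^i(G,S^j(\g^*))$ are finitely generated \cite[II.B.5]{Ja}, and hence so are the de Rham groups. Neither has odd torsion \cite[Theorem 10.2]{To}. A summand $\Z$ in degree $i$ contributes to the Bockstein cohomology in degree $i$. A summand $\Z/2^a$ with $a\geq2$ contributes in degrees $i-1$ and $i$. This proves the first statement.

The Bockstein of $H^*_\dR(B\Spin(n))$ preserves the Hodge filtration and induces $\beta$ on the associated graded ring. So its cohomology lies in even degrees. This excludes summands $\Z/2^a$ with $a\geq2$ in de Rham cohomology as well.
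\end{proof}

\section{Prismatic cohomology}\label{sec:prism}

We use the comparison theorems for prismatic cohomology \cite{BS}, as extended to the stacks $BG$ by Kubrak and Prikhodko \cite{KP}. For $G$ split reductive, $\cH^*(G)$ is the cohomology of an $E_\infty$-algebra over $D$ with a Frobenius $\varphi$, where $\varphi(\tau)=\tau^2$. It has the following properties, naturally in $G$.
\begin{itemize}
\item[(P1)] Each $\cH^m(G)$ is a finitely generated $D$-module. The reduction of the $E_\infty$-algebra modulo $\tau$ computes $H^*_\dR(BG)$ over $\F_2$. So there is a long exact sequence of $\cH^*(G)$-modules
\[
\cdots\to\cH^m(G)\xrightarrow{\tau}\cH^m(G)\to H^m_\dR(BG)\xrightarrow{\partial}\cH^{m+1}(G)\to\cdots.
\]
\item[(P2)] Over the field $E=\C_2^\flat\supset D$, the $E_\infty$-algebra becomes equivalent to the singular cochains $C^*(BG(\C);\F_2)\otimes E$. There $\varphi$ acts by squaring on $E$ alone.
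\item[(P3)] The module $\cH^2(\Gm)$ is a Breuil--Kisin twist: it is free on an element $e$ with $\varphi(e)\in\tau D^\times e$.
\end{itemize}
Properties (P1) and (P2) also hold for $\Gamma$, by descent along the finite \'etale cover $B\Gm^r\to B\Gamma$.

Let $b_m$ be the number of cyclic torsion summands of $\cH^m(G)$. By (P1) and (P2),
\begin{equation}\label{count}
\dim H^m_\dR(BG)-\dim H^m(BG(\C);\F_2)=b_m+b_{m+1}.
\end{equation}
The left side vanishes for $SO(n)$, $\Gamma$ and $GL_N$ (for the last, see \cite[Theorem 10.2]{To}). For these groups, $\cH^*(G)$ is therefore a lattice in $H^*(BG(\C);\F_2)\otimes E$, and its reduction modulo $\tau$ is $H^*_\dR(BG)$.

From now on, $s_i$ and $t_i$ denote the first and second Stiefel--Whitney classes of the $i$-th factor of $\Gamma(\C)$. We put $T_i=\tau t_i$ and $\sigma=\sum s_i$.

\begin{proposition}\label{lattice}
We have $\cH^*(\Gamma)=D[s_1,\dots,s_r,T_1,\dots,T_r]$ and $\cH^*(SO(n))=D[U_2,\dots,U_n]$.
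\end{proposition}

\begin{proof}
Let $t$ generate $H^2(B\C^\times;\F_2)$, and write $e=\lambda t$ with $\lambda\in E$. Then $\varphi(e)=\lambda e$, so $\lambda\in\tau D^\times$ by (P3). Thus $\tau t$ generates $\cH^2(\Gm)$. Restriction from $SO(3)$ to $\Gm$ is an isomorphism in degree $2$, both in de Rham and in singular cohomology. So $\tau w_2$ generates $\cH^2(SO(3))$.

Consider one factor $O(2)$. The class $s$ comes from $B\Z/2$. So it lies in $\cH^1(O(2))$ and is nonzero modulo $\tau$. The class $\tau w_2$ of $SO(3)$ restricts to $\tau(t+s^2)$. So $T=\tau t$ lies in $\cH^2(O(2))$, and its reduction modulo $\tau$ is nonzero on $\Gm$. Hence the reductions of the $s_i$ and $T_i$ are polynomial generators of $H^*_\dR(B\Gamma)$. The first statement follows by Nakayama's lemma.

Let $n=2r+1$. The total Stiefel--Whitney class restricts to $(1+\sigma)\prod_i(1+s_i+t_i)$. Hence the restriction of $U_j$ is a polynomial in $\tau$, the $s_i$ and the $T_i$. Modulo $\tau$ it is $\rho(u_j)$, with $T_i$ in place of $t_i$. The map $\cH^*(SO(n))\to\cH^*(\Gamma)$ is injective modulo $\tau$, so it is split injective over $D$ in each degree. It follows that $U_j\in\cH^*(SO(n))$. The reductions of the $U_j$ are algebraically independent by Lemma~\ref{rho}. Comparing Poincar\'e series, we see that they generate $H^*_\dR(BSO(n))$, and Nakayama's lemma applies again.

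The case $n=2r$ follows, because restriction from $SO(2r+1)$ is surjective in de Rham cohomology and kills $w_{2r+1}$.
\end{proof}

Put
\[
A=D[U_2,\dots,U_n]/(\Theta_0,\dots,\Theta_d).
\]
By Lemma~\ref{theta} and Proposition~\ref{regular}, the relations form a regular sequence modulo $\tau$. So $A$ is free over $D$ in each degree, and $A/\tau A$ has Poincar\'e series $Q(X)$. By Proposition~\ref{stop}, the next element $\Theta_{d+1}$ lies in $\tau A$.

\begin{proposition}\label{exact}
If $n\equiv3,4,5\pmod8$, then $\Theta_{d+1}\notin\tau^2A$.
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of the ring $\Lambda$ of Section~\ref{sec:reg}. We construct a $D$-algebra homomorphism $A\to K[\tau]/(\tau^2)$ which does not kill $\Theta_{d+1}$.

If $\xi+\xi'=s$ and $\xi\xi'=t$, then $\xi^2=s\xi+t$. Repeated squaring gives
\[
\xi^{2^k+1}+\xi'^{\,2^k+1}=s^{2^k+1}+\sum_{j=0}^{k-1}s^{2^k-2^{j+1}+1}t^{2^j}.
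\]
By Lemma~\ref{theta}, the restrictions of the $\Theta_k$ from $SO(2r+1)$ to $\Gamma$ are therefore as follows, modulo $\tau^2$:
\begin{align*}
\Theta_0&\equiv\sum T_i+\tau\bigl(e_2(s)+\sigma^2\bigr),&
\Theta_1&\equiv\sum s_iT_i+\tau\Bigl(\sum s_i^3+\sigma^3\Bigr),\\
\Theta_2&\equiv\sum s_iT_i^2+\tau\sum s_i^3T_i,&
\Theta_k&\equiv\sum s_iT_i^{2^{k-1}}\quad(k\geq3).
\end{align*}
Also $U_{2r+1}$ restricts to $\sigma T_1\cdots T_r$.

Substitute $s_i=1+\tau\varepsilon_i$, $T_1=\alpha_1+\tau$ and $T_i=\alpha_i$ for $i>1$, where $\varepsilon_i\in K$. If $n$ is even, we require $\sum\varepsilon_i=0$. Then $\sigma\mapsto0$ because $r$ is even, and so the substitution is defined on $D[U_2,\dots,U_n]$.

We have $\sum T_i\mapsto\tau$. Since $r\equiv1,2\pmod4$, the integer $\binom r2+r^2$ is odd. Hence
\[
\Theta_0\mapsto0,\qquad\Theta_1\mapsto\tau\Bigl(1+\sum\varepsilon_i\alpha_i\Bigr),\qquad\Theta_k\mapsto\tau\sum\varepsilon_i\alpha_i^{2^{k-1}}\quad(k\geq2).
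\]

The vectors $(\alpha_i^{2^j})_i$ for $0\leq j<d$, together with $\mathbf 1$ if $n$ is even, are linearly independent over $K$. Indeed, a nontrivial relation would give a nonzero additive polynomial of degree less than $2^d$ vanishing on the $2^d$ elements of $V$. So we may choose the $\varepsilon_i$ such that
\[
\sum\varepsilon_i\alpha_i=1,\qquad\sum\varepsilon_i\alpha_i^{2^j}=0\quad(0<j<d),
\]
and $\sum\varepsilon_i=0$ if $n$ is even. Then $\Theta_0,\dots,\Theta_d$ map to zero. By \eqref{dickson}, $\alpha_i^{2^d}=c+\sum_{j<d}a_j\alpha_i^{2^j}$, where $c=0$ if $n$ is odd. Hence $\Theta_{d+1}\mapsto\tau a_0\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prism}]
Write $\cH=\cH^*(\Spin(n))$ and $H_\dR=H^*_\dR(B\Spin(n))$. By \eqref{count} and Theorem~\ref{compare}(1), $\cH$ is torsion free if $h=h'$. If $h=h'+1$, the same results give
\begin{equation}\label{tors}
\sum_mb_mX^m=X^{N+1}Q(X)/(1-X^{2N}).
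\end{equation}
This proves the last sentence of the theorem.

The cohomology of an $E_\infty$-algebra over $\F_2$ carries natural Steenrod squares \cite{Ma}. Under (P2), they satisfy $\Sq^i(\lambda x)=\lambda^2\Sq^ix$ for $\lambda\in E$. So in the lattice $\cH^*(SO(n))$ we have
\[
\Sq^{2^k}\Theta_k=\Theta_{k+1}\qquad(k\geq1).
\]
Since $H^2_\dR=H^3_\dR=0$, Nakayama's lemma gives $\cH^2=\cH^3=0$. Thus $\Theta_0$ and $\Theta_1$ map to zero in $\cH$, and hence so do all the $\Theta_k$. We obtain a homomorphism $A\to\cH$.

The image of $A/\tau A$ in $H_\dR$ is the image of $H^*_\dR(BSO(n))$, which is $R/J$. Both $A/\tau A$ and $R/J$ have Poincar\'e series $Q(X)$, so $A/\tau A\cong R/J$.

\emph{The case $h=h'$.} Lift $z$ to a class $Z\in\cH$. The map $A[Z]\to\cH$ is an isomorphism modulo $\tau$, and both sides are finite free over $D$ in each degree. So it is an isomorphism.

\emph{The case $h=h'+1$.} The spin representation if $n$ is odd, or a half-spin representation if $n$ is even, gives a homomorphism $\Spin(n)\to GL_N$ over $\Z$. It maps $\mu_2$ to the scalars by the tautological character. So the determinant on $\mathfrak{gl}_N$ pulls back to an invariant of weight $N$ which is monic of degree $N$ in $y$. As $z$ is monic of degree $N/2$ in $y$, this invariant has the form $z^2+az+b$ with $a,b\in R/J$. The corresponding de Rham class comes from $BGL_N$, so it lifts to a class $Z\in\cH^{2N}$.

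Put $B=A[Z]$, and let $\psi\colon B\to\cH$ be the resulting homomorphism. Then $H_\dR$ is a free $B/\tau B$-module on $1$ and $z$. The map $\partial$ of (P1) kills the summand generated by $1$. Its image is the kernel $\cH[\tau]$ of $\tau$. By \eqref{tors}, $\cH[\tau]$ has the same Poincar\'e series as the summand generated by $z$, shifted by one. So $\partial$ maps this summand isomorphically onto $\cH[\tau]$.

It follows that $\psi$ induces an isomorphism $B/\tau B\cong\cH/\tau\cH$, and that $\cH[\tau]$ is a cyclic $B$-module generated in degree $N+1$. In particular $\psi$ is surjective, and its kernel $I$ lies in $\tau B$. Since $B$ is torsion free, the snake lemma gives $I/\tau I\cong\cH[\tau]$. By Nakayama's lemma in each degree, $I$ is generated by one element $\kappa\in\tau A$ of degree $N+1$.

The element $\Theta_{d+1}$ lies in $I$ and also has degree $N+1$. So $\Theta_{d+1}=\lambda\kappa$ with $\lambda\in D$. By Proposition~\ref{exact}, $\lambda$ is a unit. Therefore $\cH=A[Z]/(\Theta_{d+1})$. Since $d+1=h-1$ and $\deg Z=2^h$, this is the asserted presentation.
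\end{proof}

\end{document}
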